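\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vg}{\vec{\gamma}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Observability of electromagnetic Schr\"odinger operators]
{A short proof of the observability of electromagnetic Schr\"odinger operators on $\T^2$}
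\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Balc'h, Niu and Sun proved that the electromagnetic Schr\"odinger equation on $\T^2$ is observable, in any positive time, from every open set satisfying their magnetic geometric control condition. We give a short and elementary proof, which also yields their resolvent estimate and allows bounded electric potentials. At energy $\lambda^2$, we cut a function into pieces whose frequencies lie in discs of radius comparable to $\lambda^{1/2}$. Each piece is handled by the continuity equation and one virial identity. No pseudodifferential calculus, semiclassical measure or normal form is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the flat torus $\T^2=\R^2/(2\pi\Z)^2$, consider the equation
\begin{equation}\label{eq:schr}
\ii\partial_tu=Hu,\qquad u(0)=u_0,\qquad H=(D-\A)^2+V,\qquad D=-\ii\nabla,
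\end{equation}
where $\A\in C^\infty(\T^2;\R^2)$ and $V\in L^\infty(\T^2;\R)$. The operator $H$ is self-adjoint on $L^2(\T^2)$ with domain $H^2(\T^2)$. It is bounded below and has compact resolvent. Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\T^2)$.

\begin{definition}
Equation \eqref{eq:schr} is observable from an open set $\omega\subset\T^2$ in time $T>0$ if, for some $C>0$,
\begin{equation}\label{eq:obs}
\|u_0\|^2\le C\int_0^T\|e^{-\ii tH}u_0\|^2_{L^2(\omega)}\dd t\qquad\forall u_0\in L^2(\T^2).
\end{equation}
\end{definition}

\noindent\textbf{Earlier work.} Without a magnetic potential, \eqref{eq:obs} holds for all nonempty open sets and all times. This is due to Jaffard \cite{Jaf90} for $V=0$, and to Burq--Zworski \cite{BZ12}, Anantharaman--Maci\`a \cite{AM14} and Bourgain--Burq--Zworski \cite{BBZ13} for various classes of potentials. Le Balc'h, Niu and Sun \cite{LNS25} showed that a magnetic field can destroy this property, and they found a sufficient condition on $\omega$ that is close to necessary. Their proof of sufficiency combines semiclassical measures, two normal form reductions and separate arguments for several ranges of the transversal frequency. The purpose of this note is to replace it with a short direct argument.

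\subsection{The magnetic geometric control condition}

A unit vector $\vg$ is a \emph{periodic direction} if it is proportional to an element of $\Z^2$. Let $\vg^\perp$ be its rotation by $\pi/2$, and write $z=x\vg+y\vg^\perp$. The lines $\{y=\mathrm{const}\}$ project to closed geodesics of a common length $L$. For $g\in C^\infty(\T^2)$, set
\[
\avg{g}(y)=\frac1L\int_0^Lg(x\vg+y\vg^\perp)\dd x,\qquad A_\gamma=\avg{\A\cdot\vg}.
\]
These are smooth periodic functions of $y$, and we also regard them as functions on $\T^2$. The projection $\omega_{\vg^\perp}$ of $\omega$ is the set of those $y$ whose geodesic meets $\omega$.

\begin{definition}[{\cite[Definition 1.2]{LNS25}}]
The pair $(\A,\omega)$ satisfies \textbf{\textup{(MGCC)}} if, for each periodic direction $\vg$, every zero of $A_\gamma'$ belongs to $\omega_{\vg^\perp}$.
\end{definition}

The magnetic field is $B=\partial_x(\A\cdot\vg^\perp)-\partial_y(\A\cdot\vg)$, so that
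\begin{equation}\label{eq:avB}
\avg{B}=-A_\gamma'.
\end{equation}
Thus (MGCC) says that $\omega$ meets every closed geodesic along which $B$ has mean zero.

\subsection{Observability and resolvent estimates}

For smooth $V$, the following statement is the main theorem of \cite{LNS25}, numbered 1.4 there.

\begin{theorem}\label{thm:main}
Let $\A\in C^\infty(\T^2;\R^2)$ and $V\in L^\infty(\T^2;\R)$, and let $\omega\subset\T^2$ be a nonempty open set such that \textbf{\textup{(MGCC)}} holds. Then \eqref{eq:obs} holds for every $T>0$.
\end{theorem}

We deduce it from a stationary estimate, which for smooth $V$ is the high-energy part of \cite[Theorem 1.6]{LNS25}. In that paper the stationary estimate is derived from a time-dependent one. Here it is proved first.

\begin{theorem}\label{thm:res}
Under the same assumptions, there exist $C,\lambda_0>0$ such that
\begin{equation}\label{eq:res}
\|u\|\le C\big(\lambda^{-1/2}\|(H-\lambda^2)u\|+\|u\|_{L^2(\omega)}\big)
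\qquad\forall\lambda\ge\lambda_0,\ \forall u\in H^2(\T^2).
\end{equation}
\end{theorem}

Beyond textbook analysis, the only result we quote is unique continuation for the Laplacian, stated in Section \ref{sec:time}.

\subsection{The role of the magnetic field and the strategy of the proof}

On functions of frequency $\lambda$, the magnetic part of $H$ has size $\lambda$. Its commutator with a Fourier cutoff of width $r$ therefore has size $\lambda/r$. If $r=R\lambda^{1/2}$ with $R$ a large constant, this error can be absorbed in \eqref{eq:res}. So it suffices to treat functions with frequencies in a single disc of radius $r$ (Section \ref{sec:red}).

Such a function has an almost definite momentum, namely the centre $\xi$ of the disc, and the continuity equation shows that $|u|^2$ is almost invariant in the direction of $\xi$. If $\xi$ is far from finitely many rational lines, this already forces a fixed part of the mass into $\omega$. Otherwise $\xi$ is nearly parallel to a periodic direction, and the transversal momentum is $O(r)$. The averaged Lorentz force, proportional to $\lambda A_\gamma'(y)$, then pushes the mass across the geodesics that miss $\omega$. One virial identity expresses this (Section \ref{sec:loc}). Section \ref{sec:time} passes from \eqref{eq:res} to \eqref{eq:obs}.

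\subsection{Related results and origin of the ideas}

The closest work is \cite{LNS25}. Section 7 of that paper treats a one-dimensional model equation, obtained after the normal forms, with multipliers of the form $\varphi(y)^2(y-y_0)D_y$ and a transversal cutoff at a large multiple of $\lambda^{1/2}$. Our virial identity is a gauge-covariant version of that computation. The simplification comes from localizing in both frequency variables at the outset. The identity can then be applied to the original two-dimensional operator, and the averaging along geodesics is performed on the density $|u|^2$ rather than on the operator.

The scale $\lambda^{1/2}$ and the averaged force also drive the two-microlocal analyses of Maci\`a--Rivi\`ere \cite{MR18}, Morin--Rivi\`ere \cite{MoR24} and Lechaux \cite{Lec26}. The last two prove equidistribution when the averages of $B$ do not vanish. It is suggested in \cite{LNS25} that the method of \cite{MoR24} could give another proof of \eqref{eq:res}. That route relies on the magnetic Weyl calculus and on two-microlocal measures.

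Lemma \ref{lem:ims} is a Fourier-side form of the IMS localization technique \cite[Chapter 3]{CFKS87}. For the free Laplacian on $\R^d$, Green and Kleinhenz \cite{GK26} also obtain resolvent estimates from estimates on frequency-localized functions. Section \ref{sec:time} is standard and is included for completeness. It combines the resolvent method of Burq--Zworski \cite{BZ04} and Miller \cite{Mil12} with the compactness--uniqueness argument of Bardos--Lebeau--Rauch \cite{BLR92}.

\section{Reduction to a frequency-localized estimate}\label{sec:red}

\subsection{The localized estimate}

From now on we assume (MGCC). Fix $a\in C^\infty(\T^2;[0,1])$ with $\{a>0\}=\omega$; a rapidly convergent sum of bump functions will do. Then $\|au\|\le\|u\|_{L^2(\omega)}$. Put
\[
\Pi=D-\A,\qquad P_\lambda=\Pi\cdot\Pi-\lambda^2,
\]
and note that
\begin{equation}\label{eq:energy}
\|\Pi u\|^2=\lambda^2\|u\|^2+(P_\lambda u,u).
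\end{equation}

\begin{proposition}\label{prop:loc}
There is a constant $C_0$ with the following property. For each $R\ge1$ there is $\lambda_R\ge1$ such that, if $\lambda\ge\lambda_R$, $\xi\in\R^2$, and $u$ is a trigonometric polynomial with frequencies in $\{k\in\Z^2:|k-\xi|\le R\lambda^{1/2}\}$, then
\begin{equation}\label{eq:loc}
\|u\|\le C_0\big(\lambda^{-1/2}\|P_\lambda u\|+R^2\|au\|\big).
\end{equation}
\end{proposition}

It is essential that the coefficient of $\|P_\lambda u\|$ does not depend on $R$. We prove the proposition in Section \ref{sec:loc}, and first show that it implies Theorem \ref{thm:res}.

\subsection{Consequence: the resolvent estimate}

Fix a real function $\chi\in C_c^\infty(\R^2)$, supported in the unit disc, with $\|\chi\|_{L^2(\R^2)}=1$. Given $r>0$, define the Fourier multipliers
\[
\Lambda_\xi=\frac1r\,\chi\Big(\frac{D-\xi}{r}\Big),\qquad\xi\in\R^2.
\]
For a family $(w_\xi)$ in $L^2(\T^2)$, write $\tn{w_\xi}^2=\int_{\R^2}\|w_\xi\|^2\dd\xi$.

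\begin{lemma}\label{lem:ims}
For $w\in L^2(\T^2)$ and $g\in C^\infty(\T^2;\C)$,
\[
\tn{\Lambda_\xi w}=\|w\|,\qquad\tn{[\Lambda_\xi,g]w}\le C_g\,r^{-1}\|w\|,
\]
where $C_g$ does not depend on $r$.
\end{lemma}

\begin{proof}
The equality follows from Parseval's identity. For $m\in\Z^2$ we have $[\Lambda_\xi,e^{\ii m\cdot z}]=e^{\ii m\cdot z}(\Lambda_{\xi-m}-\Lambda_\xi)$. Hence, by Parseval's identity again,
\[
\tn{[\Lambda_\xi,e^{\ii m\cdot z}]w}=\|\chi(\cdot+m/r)-\chi\|_{L^2(\R^2)}\|w\|
\le\frac{|m|}{r}\|\nabla\chi\|_{L^2(\R^2)}\|w\|.
\]
Now sum over the Fourier series of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res} from Proposition \ref{prop:loc}]
Let $u\in H^2(\T^2)$, $R\ge1$, $\lambda\ge\lambda_R$ and $r=R\lambda^{1/2}$. The constants $C$ below are independent of $u$, $R$ and $\lambda$. With $W=|\A|^2+\ii\operatorname{div}\A$, we have
\[
[\Lambda_\xi,P_\lambda]=-2[\Lambda_\xi,\A]\cdot D+[\Lambda_\xi,W].
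\]
Moreover, \eqref{eq:energy} gives $\|u\|_{H^1}\le C(\lambda\|u\|+\|P_\lambda u\|)$. So Lemma \ref{lem:ims} yields
\begin{align*}
\tn{P_\lambda\Lambda_\xi u}&\le\|P_\lambda u\|+Cr^{-1}\|u\|_{H^1}\le C\|P_\lambda u\|+CR^{-1}\lambda^{1/2}\|u\|,\\
\tn{a\Lambda_\xi u}&\le\|au\|+Cr^{-1}\|u\|.
\end{align*}
Apply \eqref{eq:loc} to each $\Lambda_\xi u$ and take the $L^2$ norm in $\xi$. Using also $\|P_\lambda u\|\le\|(H-\lambda^2)u\|+\|V\|_{L^\infty}\|u\|$, we obtain
\[
\|u\|\le C\big(\lambda^{-1/2}\|(H-\lambda^2)u\|+R^2\|au\|\big)+C\big(R^{-1}+R\lambda^{-1/2}\big)\|u\|.
\]
Fix $R$ so that $CR^{-1}\le1/4$. For large $\lambda$ the last term is absorbed by the left-hand side, and \eqref{eq:res} follows.
\end{proof}

\section{Proof of the localized estimate}\label{sec:loc}

Let $u$ be as in Proposition \ref{prop:loc}, and set $r=R\lambda^{1/2}\ge1$. We may assume that
\begin{equation}\label{eq:norm}
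\|u\|=1,\qquad\|P_\lambda u\|\le\lambda^{1/2},
\end{equation}
since \eqref{eq:loc} holds with $C_0=1$ if the second condition fails. In this section the constants $C$, and those in $O(\cdot)$, are independent of $R$, $\lambda$, $\xi$ and $u$. The symbol $o(\cdot)$ refers to the limit $\lambda\to\infty$ with $R$ fixed, uniformly in $\xi$ and $u$. For instance, $r=o(\lambda)$. All integrals without limits are over $\T^2$.

\subsection{The continuity equation}

Let $J=\re(\overline u\,\Pi u)$ be the probability current. The frequency localization gives $\|(\Pi-\xi)u\|\le r+\|\A\|_{L^\infty}\le Cr$. By the Cauchy--Schwarz inequality, and by \eqref{eq:energy} and \eqref{eq:norm}, it follows that
\begin{equation}\label{eq:J}
\big\|J-\xi|u|^2\big\|_{L^1}\le Cr,\qquad|\xi|=\lambda+o(\lambda).
\end{equation}

\begin{lemma}\label{lem:cont}
For every $\phi\in C^\infty(\T^2;\C)$,
\[
\Big|\int(\xi\cdot\nabla\phi)\,|u|^2\Big|\le Cr\|\phi\|_{C^1}.
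\]
\end{lemma}

\begin{proof}
Since $\ii[P_\lambda,\phi]=\Pi\cdot\nabla\phi+\nabla\phi\cdot\Pi$ as operators,
\[
2\Big|\int\nabla\phi\cdot J\Big|=\big|([P_\lambda,\phi]u,u)\big|
\le2\|\phi\|_{L^\infty}\|P_\lambda u\|\le2r\|\phi\|_{L^\infty}.
\]
Replace $J$ by $\xi|u|^2$ using \eqref{eq:J}.
\end{proof}

\subsection{Non-resonant frequencies}

Write $a^2=\sum_{m\in\Z^2}c_me^{\ii m\cdot z}$, so that $c_0>0$. Fix a finite set $S\subset\Z^2\setminus\{0\}$ such that $\sum_{m\notin S\cup\{0\}}|c_m|\le c_0/4$. Suppose that
\begin{equation}\label{eq:nonres}
|\xi\cdot m|\ge Kr|m|\qquad\forall m\in S,
\end{equation}
where $K\ge1$ is to be chosen. Lemma \ref{lem:cont} with $\phi=e^{\ii m\cdot z}$ gives $|\int e^{\ii m\cdot z}|u|^2|\le C/K$ for $m\in S$. Therefore
\[
\|au\|^2\ge\frac{3c_0}4-\frac CK\sum_{m\in S}|c_m|.
\]
We fix $K$, depending only on $\A$ and $a$, so that the right-hand side is at least $c_0/2$. This proves \eqref{eq:loc} under assumption \eqref{eq:nonres}.

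\subsection{Resonant frequencies}

Suppose now that $|\xi\cdot m|<Kr|m|$ for some $m\in S$. Let $\vg$ be a unit vector orthogonal to $m$ with $\xi\cdot\vg\ge0$. It is a periodic direction and ranges over a fixed finite set, so constants may depend on it. We use the coordinates $z=x\vg+y\vg^\perp$, and the indices $1,2$ denote components along $\vg,\vg^\perp$. By \eqref{eq:J},
\begin{equation}\label{eq:xi}
|\xi_2|\le Kr,\qquad\xi_1=\lambda+o(\lambda).
\end{equation}
Every frequency $k$ of $u$ thus satisfies $|k_2|\le(K+1)r$, and consequently
\begin{equation}\label{eq:bern}
\|\Pi_2^2u\|\le Cr^2.
\end{equation}

\medskip
\noindent\emph{Step 1: averaging along the geodesics.} For each fixed $g\in C^\infty(\T^2)$,
\begin{equation}\label{eq:av}
\int g|u|^2=\int\avg{g}|u|^2+o(1).
\end{equation}
Indeed, the function $\phi(z)=L^{-1}\int_0^Ls\,g(z+s\vg)\dd s$ is smooth on $\T^2$, and an integration by parts shows that $\partial_x\phi=g-\avg g$. Lemma \ref{lem:cont} and \eqref{eq:xi} give $\xi_1\int(\partial_x\phi)|u|^2=O(r)$, which is \eqref{eq:av}.

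Set $\alpha=\avg{a^2}$. Then $0\le\alpha\le1$ and $\{\alpha>0\}=\omega_{\vg^\perp}$. By \eqref{eq:av},
\begin{equation}\label{eq:alpha}
\|\alpha u\|^2\le\int\alpha|u|^2=\|au\|^2+o(1).
\end{equation}

\medskip
\noindent\emph{Step 2: the multiplier.} This is the only place where (MGCC) is used. We claim that there are a real function $f=f(y)\in C^\infty(\T^2)$ and a constant $M>0$ such that
\begin{equation}\label{eq:f}
f'\ge1-M\alpha,\qquad fA_\gamma'\ge1-M\alpha\qquad\text{on }\T^2.
\end{equation}
By (MGCC), there is $\delta>0$ such that $|A_\gamma'|>\delta$ on the compact set $F=\{\alpha=0\}$. Choose $\sigma\in C^\infty(\R;\R)$ with $\sigma(s)=\operatorname{sgn}s$ for $|s|\ge\delta$, and put
\[
f=N\sigma(A_\gamma')\,e^{A_\gamma}.
\]
The factor $\sigma(A_\gamma')$ is locally constant near $F$. So on $F$ we have $f'=fA_\gamma'=N|A_\gamma'|e^{A_\gamma}$, which exceeds $1$ if the constant $N$ is large. Then $\alpha$ has a positive lower bound on the compact set where $\min(f',fA_\gamma')\le1$, and \eqref{eq:f} holds for large $M$.

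\medskip
\noindent\emph{Step 3: the virial identity.} We have $P_\lambda=\Pi_1^2+\Pi_2^2-\lambda^2$ and $[\Pi_1,\Pi_2]=\ii B$. A function $g=g(y)$ commutes with $\Pi_1$ and satisfies $\ii[\Pi_2,g]=g'$. Commuting twice gives
\begin{equation}\label{eq:double}
g\Pi_2^2+\Pi_2^2g=2\Pi_2g\Pi_2-g''.
\end{equation}
Consider the symmetric operator $X=f\Pi_2+\Pi_2f$. It satisfies $\ii[\Pi_1,X]=-2fB$ and $\ii[\Pi_2,X]=f'\Pi_2+\Pi_2f'$. Using \eqref{eq:double} with $g=f'$, we find
\[
\ii[P_\lambda,X]=4\Pi_2f'\Pi_2-f'''-2(\Pi_1fB+fB\,\Pi_1).
\]
Testing this against $u$ gives
\[
\int f'|\Pi_2u|^2-\int fBJ_1=\frac12\im(P_\lambda u,Xu)+\frac14\int f'''|u|^2.
\]
Since $\|Xu\|\le C(\|\Pi_2u\|+1)$, Young's inequality yields
\begin{equation}\label{eq:virial}
\int f'|\Pi_2u|^2-\int fBJ_1\le\|\Pi_2u\|^2+C\|P_\lambda u\|^2+C.
\end{equation}

\medskip
\noindent\emph{Step 4: conclusion.} We bound the two terms on the left of \eqref{eq:virial} from below. For the magnetic term, \eqref{eq:J} and \eqref{eq:xi} allow us to replace $J_1$ by $\lambda|u|^2$, with an error $o(\lambda)$. By \eqref{eq:avB} we have $\avg{fB}=-fA_\gamma'$. Hence \eqref{eq:av}, \eqref{eq:f} and \eqref{eq:alpha} give
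\begin{equation}\label{eq:mag}
-\int fBJ_1=\lambda\int fA_\gamma'|u|^2+o(\lambda)\ge\lambda-M\lambda\|au\|^2+o(\lambda).
\end{equation}
For the kinetic term, \eqref{eq:double} with $g=\alpha$, followed by \eqref{eq:bern} and \eqref{eq:alpha}, shows that
\begin{align*}
\int\alpha|\Pi_2u|^2&=\re(\Pi_2^2u,\alpha u)+\frac12\int\alpha''|u|^2\\
&\le Cr^2\|\alpha u\|+C\le CR^2\lambda\|au\|+o(\lambda).
\end{align*}
So the first inequality in \eqref{eq:f} gives
\begin{equation}\label{eq:kin}
\int f'|\Pi_2u|^2\ge\|\Pi_2u\|^2-CR^2\lambda\|au\|+o(\lambda).
\end{equation}
Insert \eqref{eq:mag} and \eqref{eq:kin} into \eqref{eq:virial}. The terms $\|\Pi_2u\|^2$ cancel. Dividing by $\lambda$, and using $\|au\|\le1$ and $\lambda^{-1/2}\|P_\lambda u\|\le1$, we arrive at
\[
1\le C\big(\lambda^{-1/2}\|P_\lambda u\|+R^2\|au\|\big)+o(1).
\]
Choose $\lambda_R$ so that the last term is at most $1/2$ for $\lambda\ge\lambda_R$. This proves \eqref{eq:loc} in the resonant case, and completes the proof of Proposition \ref{prop:loc}. \qed

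\section{From the resolvent estimate to the observability}\label{sec:time}

We use the classical unique continuation theorem \cite{Aro57}, \cite[Section 17.2]{Hor85} in the following form: \emph{if $v\in H^2(\T^2)$ satisfies $|\Delta v|\le C(|v|+|\nabla v|)$ almost everywhere and vanishes on a nonempty open set, then $v=0$.} In particular, no eigenfunction of $H$ vanishes on $\omega$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(e_j)$ be an orthonormal basis of eigenfunctions of $H$, with eigenvalues $E_j\to+\infty$. Write $u(t)=e^{-\ii tH}u_0$.

\medskip
\noindent\emph{Step 1: observability up to a compact term.} Given $T>0$, choose $\theta\in C_c^\infty((0,T);\R)$ with $\|\theta\|_{L^2}=1$, and let $\widehat\theta$ be its unitary Fourier transform. For $E\in\R$, set
\[
w(E)=\frac1{\sqrt{2\pi}}\int_\R e^{\ii tE}\theta(t)u(t)\dd t=\widehat\theta(H-E)u_0\in H^2(\T^2).
\]
Plancherel's theorem gives
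\begin{gather*}
\int_\R\|w(E)\|^2\dd E=\|u_0\|^2,\qquad
\int_\R\|(H-E)w(E)\|^2\dd E=\|\theta'\|_{L^2}^2\|u_0\|^2,\\
\int_\R\|w(E)\|_{L^2(\omega)}^2\dd E=\int_0^T\theta(t)^2\|u(t)\|_{L^2(\omega)}^2\dd t.
\end{gather*}
Let $C$ be the constant in \eqref{eq:res}, and fix $E_*\ge\lambda_0^2$ with $2C^2E_*^{-1/2}\|\theta'\|_{L^2}^2\le1/2$. Apply \eqref{eq:res} to $w(E)$ with $\lambda^2=E$, square it, and integrate over $E\ge E_*$:
\[
\int_{E_*}^\infty\|w(E)\|^2\dd E\le\frac12\|u_0\|^2+2C^2\|\theta\|_{L^\infty}^2\int_0^T\|u(t)\|_{L^2(\omega)}^2\dd t.
\]
The remaining energies contribute
\[
\int_{-\infty}^{E_*}\|w(E)\|^2\dd E=\sum_j\kappa_j^2|(u_0,e_j)|^2,
\qquad\kappa_j^2=\int_{E_j-E_*}^\infty|\widehat\theta(s)|^2\dd s\longrightarrow0.
\]
The operator $\mathcal K_T:e_j\mapsto\kappa_je_j$ is therefore compact, and
\begin{equation}\label{eq:weak}
\|u_0\|^2\le C_T\int_0^T\|u(t)\|_{L^2(\omega)}^2\dd t+2\|\mathcal K_Tu_0\|^2.
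\end{equation}

\medskip
\noindent\emph{Step 2: there is no invisible solution.} Let $\mathcal N_T$ be the space of initial data for which $u$ vanishes on $(0,T)\times\omega$. By \eqref{eq:weak}, it is finite-dimensional for every $T>0$. These spaces decrease as $T$ grows, so $\dim\mathcal N_\tau$ takes finitely many values for $\tau\in[T/2,T]$. Hence there are $0<T_1<T_2\le T$ with $\mathcal N_{T_1}=\mathcal N_{T_2}=:\mathcal N$.

For $0\le s\le T_2-T_1$ we have $e^{-\ii sH}\mathcal N_{T_2}\subset\mathcal N_{T_1}$. Thus the finite-dimensional space $\mathcal N$ is invariant under the unitary group $e^{-\ii sH}$. If it were nonzero, it would contain an eigenfunction of $H$, and this eigenfunction would vanish on $\omega$. Therefore $\mathcal N_T\subset\mathcal N=\{0\}$.

\medskip
\noindent\emph{Step 3: removal of the compact term.} If \eqref{eq:obs} fails, there are unit vectors $u_{0,n}$ such that $e^{-\ii tH}u_{0,n}\to0$ in $L^2((0,T)\times\omega)$. Any weak limit point of $(u_{0,n})$ lies in $\mathcal N_T=\{0\}$. So $u_{0,n}\rightharpoonup0$ and $\mathcal K_Tu_{0,n}\to0$, which contradicts \eqref{eq:weak}.
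\end{proof}

\begin{remark}
Estimate \eqref{eq:res} extends to all real energies, as in \cite[Theorem 1.6]{LNS25}:
\[
\|u\|\le C\big((1+|E|)^{-1/4}\|(H-E)u\|+\|u\|_{L^2(\omega)}\big)\qquad\forall E\in\R,\ \forall u\in H^2(\T^2).
\]
For large negative $E$, this follows from $H\ge-\|V\|_{L^\infty}$. If it failed on a bounded range of energies, a normalized sequence of counterexamples would be bounded in $H^2$. A subsequence would then converge in $L^2$ to an eigenfunction vanishing on $\omega$, which is impossible.
\end{remark}

\end{document}
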